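\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\pf}{\noindent\textit{Proof.}\ }
\newcommand{\eop}{\hfill$\square$\medskip}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Bp}{\mathcal{B}_{+}}
\newcommand{\Bm}{\mathcal{B}_{-}}

\begin{document}

\title{Time-Reflection based Glitch Veto for inspiral binary merger signals\\ with guaranteed and asymptotically optimal error rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Noise transients, or glitches, imitate compact binary mergers in gravitational wave data. Current vetoes, including a recent chirp-transform classifier with about 96\% accuracy, have glitch rejection rates that are measured on a sample and need not hold for other glitches. We construct a veto whose error rates are proved. It compares the responses to rising and falling chirps and needs no training. For every time-symmetric glitch in stationary Gaussian noise, whatever its spectrum or amplitude, the veto statistic exceeds $\tau$ with probability at most the Gaussian tail $Q(\tau)$. There is no trials factor for the template bank or the arrival time. A second bound covers every glitch that matches a falling chirp at least as well as a rising one. We also bound the loss of signals, and show that the signal-to-noise ratio (SNR) needed exceeds that needed by the best possible veto by an amount that tends to zero with the error rates. By contrast, a veto built from a fixed finite set of filters does no better than chance in the worst case. In an idealized inspiral example, both error probabilities are below $10^{-4}$ at SNR 16.7. All results are analytic, and the veto has not been tested on detector data.
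\end{abstract}
\maketitle

\section{Introduction}

Ground-based detectors have recorded hundreds of compact binary mergers since 2015 \cite{gw150914}. Most are found by matched filtering, in which the strain is correlated with a bank of model waveforms and a large correlation marks a candidate event.

Glitches also produce large correlations, so each candidate has to pass a veto. Arutkeerthi, Li, Cui and Valluri \cite{source} proposed a veto in which a neural network reads the Linear Chirp Transform (LCT) of the strain. It labelled 295 of 308 validation samples correctly. Such a figure describes the sample on which it was measured. It does not bound the error on a glitch of a new shape, and it does not say how much better another classifier could be.

We address both points for a large class of glitches. A merger sweeps upward in frequency and so has a direction in time, whereas the most common short glitches are nearly unchanged by time reversal \cite{antiglitch}. From this difference we obtain a veto with explicit bounds on both kinds of error, and a limit on all vetoes that ours reaches asymptotically. The advance over earlier methods is in worst-case performance within a stated model. We do not claim better measured performance on recorded data.

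Section II reviews existing vetoes. Section III describes how time reflection acts on the chirp transform, and Section IV gives the data model. Section V determines how far signals and glitches can be separated. The veto is defined in Section VI, its error rates are proved in Section VII, and Section VIII concludes.

\section{Existing Glitch-Veto Methods}

\subsection{Chi-square vetoes}

The power $\chi^2$ test checks whether the SNR is divided among frequency bins as the template predicts \cite{allen}. More generally, a $\chi^2$ veto measures the energy in a low-dimensional subspace orthogonal to the template \cite{unified}. The subspace has been optimized for sine-Gaussians \cite{joshi} and for the leading singular vectors of recorded glitches \cite{ghosh}. These statistics have a known distribution for a signal in Gaussian noise. Their power against a glitch depends on its projection onto the chosen subspace, which may vanish.

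\subsection{Recent techniques: reversed templates and networks}

The closest work to ours uses reversed or unphysical templates. Chan \emph{et al.} \cite{chan} observed that a time-reversed bank preserves the response to time-symmetric glitches while suppressing signals, and used it to estimate the search background. Girgaonkar and Mohanty \cite{gritclean} compare searches over positive and negative chirp times. On about 131 hours of LIGO data they rejected 99.9\% of glitches, and lost no injection detected with SNR at least 9 and total mass at most $80\,M_\odot$. Their acceptance region is set from injections. Among networks, GSpyNetTree-O4 identifies 95.4--97.9\% of test glitches and wrongly flags 2.9--4.0\% of glitch-free samples \cite{gspy}.

The idea of comparing rising and falling chirps is thus due to \cite{chan,gritclean}. What we add is a normalization of this comparison that has a universal tail bound, and the proof of its optimality. We know of no earlier result of either kind. Related statistical ideas are the antisymmetric statistics of the knockoff filter \cite{knockoff}, certified margins for classifiers \cite{cohen}, and tests built from the closest pair of hypotheses \cite{gjn}.

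\section{Chirp Transform and Time Reflection}

A waveform will mean a whitened, square-integrable spectrum $a(f)$ on a finite band $[f_1,f_2]$ of positive frequencies. We write
\begin{equation}
(a,b)=\int_{f_1}^{f_2}a(f)\overline{b(f)}\,df,\qquad \ip{a}{b}=\mathrm{Re}\,(a,b),
\end{equation}
and normalize so that the norm $\|a\|$ is the optimal SNR. A delay $t$ multiplies $a$ by $e^{-2\pi ift}$.

The \emph{reflection} with centre $t_0$ and phase $\theta$ is
\begin{equation}
(Ua)(f)=e^{i\theta}e^{-4\pi ift_0}\,\overline{a(f)}.
\end{equation}
It reverses the waveform about $t_0$ and rotates its phase. It is real-linear and satisfies
\begin{equation}
U^2=1,\qquad \|Ua\|=\|a\|,\qquad \ip{Ua}{b}=\ip{a}{Ub}.
\end{equation}

The windowed LCT \cite{jctft,source} correlates the data with the functions
\begin{equation}
\omega(t-t_c)\,e^{2\pi i[\Omega(t-t_c)+\gamma(t-t_c)^2]},
\end{equation}
giving a volume $H(t_c,\Omega,\gamma)$. For a real even window $\omega$, reflection sends $(t_c,\Omega,\gamma)$ to $(2t_0-t_c,\Omega,-\gamma)$, up to a phase. Hence, if $Ug=g$, the volume of $g$ obeys
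\begin{equation}
|H(t_c,\Omega,\gamma)|=|H(2t_0-t_c,\Omega,-\gamma)|.
\end{equation}
The two halves of the chirp volume are then mirror images. Nothing below requires the chirp to be linear. We may therefore use inspiral templates, whose phases contain fractional powers, in place of the linear chirps.

\section{Data Model}

The data are $x=v+n$, where $v$ is a glitch or a signal and $n$ is stationary Gaussian noise. Unless stated otherwise the whitening is correct. Then, for $\|a\|=1$, the real and imaginary parts of $(n,a)$ are independent standard normal variables. We write $Q$ for the standard normal upper tail and $z_p=Q^{-1}(p)$.

\subsection{Glitches}

Fix an interval $I_0$ of positive length. Let $\mathcal U$ be the set of reflections with $t_0\in I_0$ and any $\theta$. We call $g$ a \emph{symmetric glitch} if $Ug=g$ for some $U\in\mathcal U$. Equivalently,
\begin{equation}
g(f)=A(f)\,e^{i\theta/2-2\pi ift_0},
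\label{eq:glitch}
\end{equation}
where $A$ is an arbitrary real function. The veto is not told $A$, $t_0$ or $\theta$.

This class is infinite-dimensional and has no amplitude limit. It contains every waveform that is even or odd about a time in $I_0$, and it is preserved by zero-phase whitening. It also contains the Antiglitch model, in which $A$ is Gaussian in $\log f$. That model removed more than 90\% of the blips, low-frequency blips and tomtes in a sample of O3 data, although it was less successful for koi fish \cite{antiglitch}. Departures from symmetry are treated in Theorems~\ref{th:reject} and~\ref{th:safe}(c).

\subsection{Merger signals}

Take $K$ unit-norm waveforms $h_1,\dots,h_K$. The bank $\Bp$ consists of these waveforms with all phases and all delays in a closed interval $I$. We take $I_0$ closed as well. The reflected bank is
\begin{equation}
\Bm=\{Uh:\ h\in\Bp,\ U\in\mathcal U\}.
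\end{equation}
It consists of the waveforms $\overline{h_j}$ with all phases and with delays in an interval of length $L=|I|+2|I_0|$. Allowing $\pm1$~s for both signal and glitch, as in \cite{source}, gives $L=6$~s. We assume that no template is the reflection of a template, so that
\begin{equation}
m=\max_{h\in\Bp,\,k\in\Bm}\ip{h}{k}<1 .
\end{equation}

A veto is any rule, possibly randomized, that accepts or rejects $x$. Its \emph{glitch acceptance} $\alpha$ is the supremum of the acceptance probability over symmetric glitches. Its \emph{signal loss} $\beta$ is the probability of rejecting a given signal $s=\rho h$.

\section{Separability of Signals and Glitches}

\subsection{A limit on every veto}

Define the \emph{mirror match} of a unit waveform $h$ by
\begin{equation}
m_h=\max_{t_0,\theta}\ip{h}{Uh}
=\max_{t_0\in\mathbb R}\Big|\int h(f)^2e^{4\pi ift_0}df\Big|,
\label{eq:mh}
\end{equation}
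and put $\kappa(m)=\sqrt{(1-m)/2}$. For a bank with $K=1$ we have $m\le m_h$.

\begin{proposition}\label{pr:limit}
Suppose the maximum in Eq.~(\ref{eq:mh}) is attained at some $t_0\in I_0$. Then every veto satisfies
\begin{equation}
z_\alpha+z_\beta\le\rho\,\kappa(m_h).
\end{equation}
\end{proposition}

\pf Let $U$ attain the maximum. Then $g=(s+Us)/2$ is a symmetric glitch, and its distance from $s$ is $d=\|s-Us\|/2=\rho\kappa(m_h)$. By the Neyman--Pearson lemma, a rule that accepts $g+n$ with probability at most $\alpha$ rejects $s+n$ with probability at least $Q(d-z_\alpha)$. Thus $z_\beta\le d-z_\alpha$. \eop

The limit holds for a network of any size and any amount of training. For example, $\alpha=\beta=10^{-3}$ at $\rho=9$ is impossible unless $m_h<0.057$. This does not conflict with \cite{gritclean}, whose rates are averages over an observed population.

\subsection{Vetoes with finitely many filters}

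Suppose a veto sees the data only through $q$ fixed complex filter outputs. This describes the SNR together with a $\chi^2$ of \cite{allen,unified,joshi}, once the trigger template and time are fixed.

\begin{proposition}\label{pr:filters}
Every such veto has $\alpha+\beta\ge1$. If $\alpha$ is taken only over symmetric glitches with $\|g\|\le2\rho$, it still satisfies
\begin{equation}
z_\alpha+z_\beta\le\rho\sqrt{\frac{q\,p_{\max}}{2|I_0|}},\qquad p_{\max}=\sup_f|h(f)|^2 .
\label{eq:filters}
\end{equation}
\end{proposition}

\pf Let $P$ project onto the complex span $V$ of the filters, and let $U$ have centre $t_0$ and $\theta=0$. Consider the real-linear map $M(t_0)=PUP$ on $V$. Its matrix entries are Fourier transforms of integrable functions on a finite band. They are therefore analytic in $t_0$ and tend to zero as $|t_0|\to\infty$. So $\det(1+M(t_0))$ is analytic, tends to 1, and has finitely many real zeros.

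Choose $t_0\in I_0$ away from these zeros, and set $a=(1+M)^{-1}Ps$ and $g=a+Ua$. Then $Ug=g$ and $Pg=(1+M)a=Ps$. The filter outputs have the same distribution for $g$ and for $s$, so $\alpha\ge1-\beta$.

For the second claim take $g=s+Us$, which has norm at most $2\rho$. Let $a_l$ be an orthonormal basis of $V$. Parseval's identity gives
\begin{equation}
\int_{\mathbb R}\|PUh\|^2dt_0=\frac12\sum_l\int|h|^2|a_l|^2df\le\frac{q\,p_{\max}}2 .
\end{equation}
Hence $\|P(g-s)\|^2\le\rho^2q\,p_{\max}/(2|I_0|)$ for some $t_0\in I_0$. Apply the Neyman--Pearson lemma to $Px$. \eop

The first glitch in this proof can be very loud, and the second is a chirp accompanied by its reflection. They are worst cases and are not meant as typical blips. The proposition does not cover a test that chooses its evaluation time from the data, such as that of \cite{ghosh}.

\subsection{Mirror match of an inspiral}

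For any template, Eq.~(\ref{eq:mh}) is a single Fourier transform. For the Newtonian inspiral \cite{cutler} it also has a closed-form bound. Here $h=\sqrt p\,e^{-i\Psi}$, where $p\propto f^{-7/3}/S_n(f)$ has unit integral and $S_n$ is the noise spectrum. The phase obeys $\Psi''=2\pi/\dot f$, with
\begin{equation}
\dot f=\frac{96}{5}\pi^{8/3}\Big(\frac{G\mathcal M}{c^3}\Big)^{5/3}f^{11/3}
\end{equation}
for detector-frame chirp mass $\mathcal M$.

\begin{proposition}\label{pr:match}
If $\mu(f)=p(f)\sqrt{\dot f}$ is monotone or unimodal on the band, then
\begin{equation}
m_h\le\frac{8}{\sqrt{5\pi}}\,\max_f\mu(f).
\end{equation}
\end{proposition}

\pf We follow van der Corput's method \cite{stein}. Put $\varphi=2\Psi-4\pi ft_0$, so that $\varphi''=4\pi/\dot f=Cf^{-11/3}$ with $C>0$. The modulus in Eq.~(\ref{eq:mh}) equals
\begin{equation}
(4\pi)^{-1/2}\Big|\int\mu\sqrt{\varphi''}\,e^{i\varphi}df\Big|.
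\end{equation}
Write $\mu$ as the integral of the indicators of the intervals $\{\mu>\lambda\}$, for $0<\lambda<\max\mu$. It then suffices to show that, over every interval,
\begin{equation}
\Big|\int\sqrt{\varphi''}\,e^{i\varphi}df\Big|\le\frac{16}{\sqrt5}.
\label{eq:vdc}
\end{equation}

Let $y=\frac38\sqrt C f^{-5/6}$. Then $\sqrt{\varphi''}\,df=\frac{16}5|dy|$, and for some real constant $b$,
\begin{equation}
r:=\varphi'/\sqrt{\varphi''}=b\,y^{-11/5}-y .
\end{equation}
Fix $r_0>0$. We claim that $\{y>0:|r|\le r_0\}$ is an interval of length at most $r_0$, possibly empty.

If $b\le0$, this holds because $|r|$ is convex and $|r|\ge y$. If $b>0$, then $r$ is decreasing, and the endpoints $y_1<y_2$ satisfy
\begin{equation}
y_1^{11/5}(y_1+r_0)=b=y_2^{11/5}(y_2-r_0).
\end{equation}
If $y_2>y_1+r_0$, the right side would exceed $(y_1+r_0)^{11/5}y_1$, which already exceeds the left side. This proves the claim, and the interval contributes at most $16r_0/5$ to Eq.~(\ref{eq:vdc}).

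The rest splits into at most two intervals on which $1/r$ is monotone, of one sign, and at most $1/r_0$ in modulus. On each, integrating $\int r^{-1}\varphi'e^{i\varphi}df$ by parts gives at most $2/r_0$. The total is at most $16r_0/5+4/r_0$, which equals $16/\sqrt5$ at $r_0=\sqrt5/2$. \eop

As an idealized example, take flat noise on the 30--500~Hz band of \cite{source}. Then $\mu\propto f^{-1/2}$ is largest at 30~Hz. There $p=0.0455$~s and $\dot f=7.01\,(\mathcal M/10M_\odot)^{5/3}$~Hz/s, so
\begin{equation}
m_h\le0.244\,(\mathcal M/10M_\odot)^{5/6}.
\label{eq:example}
\end{equation}
The standard deviation of frequency under $p$ is 68~Hz.

\section{Veto model}

We define the \emph{reflection statistic}
\begin{equation}
T(x)=\max_{h\in\Bp}\ \min_{k\in\Bm}\ \frac{\ip{x}{h-k}}{\|h-k\|},
\label{eq:T}
\end{equation}
and accept a candidate when $T(x)>\tau$, for a threshold $\tau\ge0$.

Let $F_\pm(x)=\max_{a\in\mathcal B_\pm}\ip{x}{a}$ be the best rising and falling SNRs. Then $T>0$ exactly when $F_+>F_-$. The denominator in Eq.~(\ref{eq:T}) gives every comparison unit noise variance. It also ensures that
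\begin{equation}
|T(x+a)-T(x)|\le\|a\|.
\label{eq:lip}
\end{equation}
Evaluating $T$ requires the complex SNR time series of the templates and of their reverses, together with their mutual overlaps. These are the usual matched-filter operations.

The rejection theorem holds more generally. Let $F$ be any measurable score, such as the output of a trained network. We say that $x$ \emph{passes with margin $\tau$} if
\begin{equation}
F(x+a)>F\big(U(x+a)\big)
\label{eq:margin}
\end{equation}
for all $U\in\mathcal U$ and all $\|a\|\le\tau$.

If $T(x)>\tau$, then $x$ passes with margin $\tau$ for the score $F_+$. Indeed, Eq.~(\ref{eq:lip}) gives $T(x+a)>0$, and therefore
\begin{equation}
F_+(x+a)>F_-(x+a)\ge F_+\big(U(x+a)\big).
\end{equation}
For a network with Lipschitz constant $\lambda$, it is enough that $F(x)-F(Ux)>2\lambda\tau$ for all $U\in\mathcal U$.

\section{Results}

\subsection{Glitch rejection}

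We use the Gaussian isoperimetric inequality \cite{borell,sudakov} in the following form, which holds in any dimension, finite or infinite. Let $n$ be centred Gaussian, with $\mathrm{Var}\,\ip{n}{a}\le\sigma^2\|a\|^2$ for all $a$. If $\Pr(n\in E)\ge1/2$, then outside an event of probability at most $Q(r/\sigma)$ we can write $n=n'+a$ with $n'\in E$ and $\|a\|\le r$.

\begin{theorem}\label{th:reject}
For every bank and every symmetric glitch $g$,
\begin{equation}
\Pr\big[T(g+n)>\tau\big]\le Q(\tau).
\end{equation}
More generally, let $g$ lie within distance $\delta\le\tau$ of a symmetric glitch. Let the true noise spectrum be at most $\sigma^2$ times the one used for whitening. Then, for every score $F$, the data $g+n$ pass with margin $\tau$ with probability at most $Q\big((\tau-\delta)/\sigma\big)$.
\end{theorem}

\pf It suffices to prove the general statement. Write $g=g_0+g_1$, where $Ug_0=g_0$ for some $U\in\mathcal U$ and $\|g_1\|\le\delta$. Define
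\begin{equation}
E=\{n:\ F(g_0+n)\le F(g_0+Un)\}.
\end{equation}
Since $U^2=1$, at least one of $n$ and $Un$ always lies in $E$. Stationary Gaussian noise has independent, circularly symmetric Fourier components. So $Un$ has the same distribution as $n$, whatever the spectrum, and $\Pr(n\in E)\ge1/2$.

By isoperimetry, outside an event of probability at most $Q((\tau-\delta)/\sigma)$ we have $n=n'+a$, with $n'\in E$ and $\|a\|\le\tau-\delta$. The point $g_0+n'$ is then within distance $\tau$ of $g+n$. It violates Eq.~(\ref{eq:margin}), because $U(g_0+n')=g_0+Un'$. \eop

The bound involves neither the glitch amplitude, nor its spectrum, nor the size of the bank. It already accounts for choosing the best template and time from the data. It holds for any population of symmetric glitches independent of the noise, including pure noise ($g=0$). Restricting the maximum in Eq.~(\ref{eq:T}) to the triggered templates only lowers $T$, so the bound remains valid.

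Delays have been treated as continuous. Suppose both banks are sampled on a time grid of step $\Delta$. The covered reflection centres are then spaced by $\Delta/2$. Moving a glitch to the nearest such centre, with a compensating phase, changes it by at most $\pi(f_2-f_1)\Delta\|g\|/4$. This amount should be added to $\delta$.

\subsection{Signal loss and asymmetric glitches}

Let $B_j$ be the standard deviation of frequency under the density $|h_j|^2$. Define
\begin{align}
\Lambda&=\frac{\sqrt{2\pi}\,L}{\sqrt{1-m^2}}\sum_{j=1}^KB_j,\\
\Gamma_1(b)&=(K+\Lambda b)\,e^{-b^2/2},\\
\Gamma_2(u)&=\Big(1+\frac{Ku^2}2+\frac{\Lambda u^3}3\Big)e^{-u^2/2}.
\end{align}

Fix a member $a$ of one of the two banks, and let $k$ range over the other. Decompose
\begin{equation}
k=c\,a+\sqrt{1-|c|^2}\,\nu,
\label{eq:decomp}
\end{equation}
where $c=(k,a)$, $\|\nu\|=1$ and $(\nu,a)=0$. Both banks contain all phases, so $|c|\le m$. Put
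\begin{equation}
W=\max_k|(n,\nu)|,\qquad Z=\max_k\frac{\ip{n}{k-a}}{\|k-a\|}.
\end{equation}

\begin{lemma}\label{le:noise}
The variable $W$ is independent of $\zeta=(n,a)$. For $b,u>0$,
\begin{equation}
\Pr(W\ge b)\le\Gamma_1(b),\qquad \Pr(Z\ge u)\le\Gamma_2(u).
\end{equation}
\end{lemma}

\pf Independence holds because every $\nu$ is orthogonal to $a$. The modulus $|(n,\nu)|$ does not depend on the phase of $k$. For each $j$ we therefore need only a curve $k(t)$ indexed by the delay. Choose its phase to remove the mean frequency, so that $\|k'(t)\|=2\pi B_j$.

Write $\nu'=i\lambda\nu+\nu_\perp$, with $\lambda$ real and $(\nu_\perp,\nu)=0$. The vector $\nu_\perp$ is an orthogonal projection of $k'/\sqrt{1-|c|^2}$. Hence $\|\nu_\perp\|\le2\pi B_j/\sqrt{1-m^2}$.

The process $\xi(t)=(n,\nu(t))$ is smooth, and $|\xi|$ has density $be^{-b^2/2}$ at $b$. Its derivative is
\begin{equation}
|\xi|'=\mathrm{Re}\big[\bar\xi\,(n,\nu_\perp)\big]/|\xi| ,
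\end{equation}
which, given $\xi$, is centred normal with variance $\|\nu_\perp\|^2$. By Rice's formula \cite{azais}, the mean rate of upcrossings of $b$ is the density times the conditional mean of the positive part of the derivative. This rate is $be^{-b^2/2}\|\nu_\perp\|/\sqrt{2\pi}$. Integrate it over a time at most $L$, add the probability $e^{-b^2/2}$ of starting above $b$, and sum over $j$. This gives $\Gamma_1$.

Next, $\|k-a\|^2=|c-1|^2+1-|c|^2$. So Eq.~(\ref{eq:decomp}) and the Cauchy--Schwarz inequality give $Z\le\sqrt{|\zeta|^2+W^2}$. The variable $|\zeta|^2/2$ is exponential with mean 1. Therefore
\begin{equation}
\Pr(Z\ge u)\le e^{-u^2/2}+\int_0^{u^2/2}e^{-y}\,\Gamma_1\big(\sqrt{u^2-2y}\big)dy ,
\end{equation}
and the right side equals $\Gamma_2(u)$. \eop

\begin{theorem}\label{th:safe}
Let $\tau,u,b>0$.

(a) Any waveform $s$ with $T(s)\ge\tau+u$ is rejected with probability at most $\Gamma_2(u)$. For $h\in\Bp$ we have $T(\rho h)\ge\rho\kappa(m)$.

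(b) Let $x=\rho h+n$ with $h\in\Bp$, and condition on the observed SNR $\hat\rho=|(x,h)|$ of the correct template. Whatever the true $\rho$, the probability of rejection is at most $\Gamma_1(b)$ whenever
\begin{equation}
\hat\rho\,\kappa(m)\ge\tau+b\sqrt{(1+m)/2}.
\end{equation}

(c) Let $g$ be any waveform, symmetric or not, with $D=F_-(g)-F_+(g)\ge0$. Then $g+n$ is accepted with probability at most $\Gamma_2(\tau+D/2)$.
\end{theorem}

\pf (a) Let $a\in\Bp$ attain the maximum in $T(s)$. Then $T(s+n)\ge T(s)-Z$, and Lemma~\ref{le:noise} applies. For $s=\rho h$, use
\begin{equation}
\frac{\ip{h}{h-k}}{\|h-k\|}=\sqrt{\frac{1-\ip{h}{k}}2}\ge\kappa(m).
\end{equation}

(b) Let $a\in\Bp$ be $h$ with its phase rotated so that $(x,a)=\hat\rho$. The rotation does not change $W$, which is thus independent of $\hat\rho$. With $c_0=\mathrm{Re}\,c$, Eq.~(\ref{eq:decomp}) gives
\begin{equation}
\ip{x}{a-k}\ge\hat\rho(1-c_0)-W\sqrt{1-c_0^2}.
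\end{equation}
Divide by $\|a-k\|=\sqrt{2(1-c_0)}$. The resulting bound decreases with $c_0$, and $c_0\le m$. Hence
\begin{equation}
T(x)\ge\hat\rho\,\kappa(m)-W\sqrt{(1+m)/2},
\end{equation}
so rejection requires $W\ge b$.

(c) Let $a\in\Bm$ attain $F_-(g)$. For every $h\in\Bp$ we have $\ip{g}{h-a}\le-D$ and $\|h-a\|\le2$. Taking $k=a$ in Eq.~(\ref{eq:T}) gives $T(g+n)\le Z-D/2$, and Lemma~\ref{le:noise} applies. \eop

Part (a) includes signals that lie off the bank. Part (c) covers at least one member of every pair $g$, $Ug$ with $U\in\mathcal U$. Otherwise we would have
\begin{equation}
F_+(g)>F_-(g)\ge F_+(Ug)>F_-(Ug)\ge F_+(g).
\end{equation}
In this sense the veto rejects half of all possible waveforms, at any amplitude.

\subsection{Optimality}

Let $T_j$ be the statistic built from the waveform $h_j$ alone. Consider the veto that accepts when $\max_jT_j>z_{\alpha/K}$. For $K=1$ this is the veto of Section VI.

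\begin{theorem}\label{th:opt}
Let $h\in\Bp$ satisfy $m_h<1$ and the hypothesis of Proposition~\ref{pr:limit}, and let $\alpha,\beta<1/2$. Let $\rho_{\rm best}$ be the infimum of the SNRs at which some veto achieves errors at most $(\alpha,\beta)$. Let $\rho_T$ be the SNR above which the veto just defined achieves them. For a fixed bank and fixed intervals,
\begin{equation}
0\le\rho_T-\frac{z_\alpha+z_\beta}{\kappa(m_h)}
=O\Big(\frac1{z_\alpha}+\frac{\log z_\beta}{z_\beta}\Big)
\end{equation}
as $\alpha,\beta\to0$. In particular, $\rho_T-\rho_{\rm best}\to0$. For $K=1$ the term $1/z_\alpha$ is absent and $\alpha$ may be held fixed.
\end{theorem}

\pf By Theorem~\ref{th:reject} and a union bound, the glitch acceptance is at most $\alpha$. Apply Theorem~\ref{th:safe}(a) to the one-waveform bank containing $h$, whose overlap $m$ is at most $m_h$. Let $u_\beta$ be the largest solution of $\Gamma_2(u)=\beta$ for that bank. Together with Proposition~\ref{pr:limit}, this gives
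\begin{equation}
\frac{z_\alpha+z_\beta}{\kappa(m_h)}\le\rho_{\rm best}\le\rho_T\le\frac{z_{\alpha/K}+u_\beta}{\kappa(m_h)}.
\end{equation}
Since $Q(z)\sim e^{-z^2/2}/(z\sqrt{2\pi})$, we have $z_{\alpha/K}^2-z_\alpha^2=O(1)$ and $u_\beta^2-z_\beta^2=O(\log z_\beta)$. Dividing by $z_{\alpha/K}+z_\alpha$ and by $u_\beta+z_\beta$ respectively proves the estimate. \eop

The lower bound used one glitch, fully known to the veto. Protection against the whole class of Eq.~(\ref{eq:glitch}) therefore costs asymptotically no more SNR than protection against that single glitch.

\subsection{Explicit error rates}

Table~\ref{tab} evaluates the bounds for one waveform with $m_h\le1/4$, $B_1\le100$~Hz and $L=6$~s, so that $\Lambda<1600$. By Eq.~(\ref{eq:example}), this includes our flat-noise example for every $\mathcal M\le10M_\odot$. Every entry follows by substitution into the formulas above.

\begin{table}[htbp]
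\caption{SNRs for equal error bounds $\alpha=\beta$. The true SNR $\rho$ suffices by Theorem~\ref{th:safe}(a), and the observed SNR $\hat\rho$ suffices by Theorem~\ref{th:safe}(b). Below the true SNR $\rho_{\min}$, no veto can succeed when Proposition~\ref{pr:limit} applies with $m_h=1/4$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
$\alpha=\beta$ & $\tau$ & $u$ & $b$ & $\rho$ & $\hat\rho$ & $\rho_{\min}$\\
\hline
$10^{-3}$ & 3.10 & 6.2 & 5.7 & 15.2 & 12.5 & 10.0\\
$10^{-4}$ & 3.72 & 6.5 & 6.1 & 16.7 & 14.0 & 12.1\\
$10^{-6}$ & 4.76 & 7.3 & 6.9 & 19.7 & 16.7 & 15.5\\
\end{tabular}
\end{ruledtabular}
\end{table}

At these error levels the sufficient true SNR is still 1.3 to 1.5 times the lower bound. A large bank costs little more. With $K=10^4$ waveforms of the same bandwidth and $m\le1/4$, the threshold $\tau$ is unchanged. The $10^{-4}$ row then holds with $u=7.9$ and $\rho=19.0$.

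For comparison, consider a 16-bin power $\chi^2$ at a fixed trigger in the flat-noise example, with $|I_0|=2$~s. By Proposition~\ref{pr:filters}, it cannot achieve any row of the table at any SNR. Even if glitches are limited to twice the signal amplitude, Eq.~(\ref{eq:filters}) shows that it needs $\rho\ge17.4$ for errors of $10^{-4}$ and $\rho\ge22.2$ for $10^{-6}$. The reflection veto needs at most 16.7 and 19.7, with no amplitude limit.

\section{Conclusion and future possibilities}

We have turned the asymmetry of the chirp volume into a veto with proved error rates. Its glitch acceptance is bounded by a Gaussian tail, uniformly over all time-symmetric glitches, and its signal loss is bounded explicitly. The mirror match of a waveform sets the SNR that any veto needs, and the reflection veto reaches this limit asymptotically. It can also be run after an existing veto. The combination keeps all the earlier rejections, gains the guarantee of Theorem~\ref{th:reject}, and loses at most a further fraction $\beta$ of all signals.

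The results have three limitations. First, they assume additive glitches in stationary Gaussian noise. A loud glitch whose asymmetric part favours rising chirps can escape both rejection bounds. Second, the optimality concerns the worst case, and a test tuned to a particular glitch family may do better on that family. Third, Table~\ref{tab} requires higher SNRs than the 4--10 of \cite{source} or the threshold of 9 in \cite{gritclean}. Proposition~\ref{pr:limit} shows that part of this difference is unavoidable in a worst-case guarantee. We have not shown that the veto exceeds their measured accuracies on their data.

The natural next step is to measure the distribution of $T$ on recorded glitches, and the mirror match of full merger waveforms in real noise spectra. Theorem~\ref{th:reject} also suggests training a chirp-volume network to maximize the margin in Eq.~(\ref{eq:margin}). Such a network would keep the rejection guarantee, although its signal loss would have to be measured.

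\medskip
\noindent\textbf{Data Availability} -- No data, simulations or code were used in this work.

\end{document}
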